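\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\Real}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lam}{\lambda}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\osc}{osc}

\title[Sharp uniqueness for the harmonic map heat flow]{Sharp uniqueness for distributional solutions of the harmonic map heat flow on rough domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\Omega$ be a closed surface, or an open subset of one whose complement has no arbitrarily small components, and let $M$ be a closed Riemannian manifold. We first show that a distributional solution of the harmonic map heat flow in $L^2([0,T],H^1(\Omega,M))$ is determined by its initial and boundary data, provided that its energy never jumps up by as much as the least energy of a non-constant harmonic sphere in $M$. The threshold is sharp for $M=S^2$, and the result contains Topping's conjecture on reverse bubbling. Earlier theorems concern solutions with square integrable time derivative. They are due to Freire and L. Wang (non-increasing energy) and to Rupflin (small jumps, or energy of locally finite variation). We assume nothing about the time derivative or the variation of the energy, and no smoothness of the boundary or the boundary data. Second, we construct this solution for all time, for arbitrary data in $H^1(\Omega,M)$.
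\end{abstract}
\maketitle

\section{Introduction}
Let $\Sigma$ be a closed Riemannian surface and $M$ a closed Riemannian manifold, both smooth. Let $\Omega\subset\Sigma$ be an open set such that, for some $d_0>0$,
\begin{equation}\label{Domain}
\text{every connected component of }\Sigma\setminus\Omega\text{ has diameter at least }d_0.
\end{equation}
Examples are $\Sigma$ itself, the interior of a compact surface with smooth boundary, and any bounded simply connected plane domain, placed in a flat torus. We ask which weak solutions of the harmonic map heat flow from $\Omega$ to $M$ are determined by their data.

Global weak solutions were constructed by Struwe \cite{St} on closed surfaces and by Chang \cite{Ch} for regular boundary data. Freire \cite{Fr} proved uniqueness among solutions in $H^1([0,T]\times\Omega,M)$ with non-increasing energy, for boundary data in $H^{3/2}$. L. Wang \cite[Theorem 1.1]{W} removed the condition on the boundary data when $\Omega$ is the unit disk; see also \cite{Li} and \cite{HW}. Some hypothesis on the energy is needed. Indeed, Topping \cite{To} and Bertsch, Dal Passo and van der Hout \cite{BDV} found solutions which gain energy by attaching a harmonic sphere. Such a reverse bubble carries energy at least
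\[
\eps^*=\inf\Big\{\frac12\int_{S^2}|\nabla\omega|^2\ :\ \omega:S^2\to M\text{ is harmonic and non-constant}\Big\}.
\]
This number is positive by \cite{SaU}, and is $+\infty$ if there is no such map. Topping conjectured that uniqueness holds when all upward jumps of the energy are smaller than $\eps^*$. For $H^1$ solutions on closed surfaces, Rupflin \cite{Ru} proved this with a small constant in place of $\eps^*$. She also reached $\eps^*$ itself, under the extra assumption that the energy has locally finite total variation.

We obtain the threshold $\eps^*$ without that assumption, on every domain satisfying (\ref{Domain}) and for all $H^1$ data. We also drop the hypothesis $u_t\in L^2$, which is common to the uniqueness theorems above. In \cite{W} and \cite{Ru} it allows one to treat almost every time slice as a map with $L^2$ tension field and to apply elliptic regularity theory. For a distributional solution, $u_t$ only lies in $L^2_tH^{-1}_x+L^1$, and this route is closed.

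Three ingredients replace it and lead to the sharp threshold. First, we regularize $u$ by mollifying and projecting to $M$ at every dyadic scale in turn. The resulting maps solve the flow up to cubic errors which can be summed over the scales, and this yields an interior gradient estimate. With that estimate, Wang's argument by Hardy's inequality gives uniqueness as long as the energy does not concentrate. Second, we show that at an end of a time interval without concentration the energy jumps by zero or by at least $\eps^*$, even if it concentrates at the rough boundary. Third, a Baire category argument shows that there are only finitely many times of concentration. Existence is proved in section 5 by discretizing time.

In what follows, $\norm{\cdot}$ is the norm of $L^2(\Omega)$, $B_r(x)$ is a Euclidean disk and $D_r(x)$ is a geodesic disk in $\Sigma$. The letter $C$ denotes constants that may change from line to line.

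Embed $M$ isometrically in $\Real^N$, let $A$ be its second fundamental form, and abbreviate $A[w]=A_w(\nabla w,\nabla w)$. Given $u_0\in H^1(\Omega,M)$, the maps with the boundary values of $u_0$ form the set
\[
X=\{w\in H^1(\Omega,M)\ :\ w-u_0\in H^1_0(\Omega,\Real^N)\},
\]
where $H^1_0$ is the closure of $C_c^\infty$. Put $E(w)=\frac12\norm{\nabla w}^2$ for $w\in X$, and $E(w)=+\infty$ for all other $w\in L^2$. Then $E$ is lower semicontinuous on $L^2$. By a \emph{weak solution} with data $u_0$ we mean a map $u\in L^2([0,T],H^1(\Omega,M))$ such that
\begin{equation}\label{Flow}
\begin{cases}
u_t-\Delta u=-A[u]&\text{in the sense of distributions on }(0,T)\times\Omega,\\
u(t)\in X&\text{for a.e. }t,\\
u(0)=u_0.
\end{cases}
\end{equation}
By Lemma \ref{Chain}, the first line implies that $u$ has a representative in $C^0([0,T],L^2(\Omega))$. We always use it, so $E(u(t))$ is defined for every $t$.

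Our first result is the uniqueness theorem.
\begin{thm}\label{Unique}
Let $\Omega$ satisfy (\ref{Domain}) and let $u_0\in H^1(\Omega,M)$. There is at most one weak solution $u\in L^2([0,T],H^1(\Omega,M))$ of (\ref{Flow}) such that
\begin{equation}\label{Jump}
\liminf_{s\downarrow t}E(u(s))<E(u(t))+\eps^*\qquad\text{for every }t\in[0,T).
\end{equation}
\end{thm}
\begin{rem}
The hypothesis in Topping's conjecture and in \cite{Ru} has $\limsup$ where (\ref{Jump}) has $\liminf$. So Theorem \ref{Unique} contains the conjecture, as well as the theorems of Freire, Wang and Rupflin quoted above. The strict inequality cannot be relaxed. For the round sphere $\eps^*=4\pi$, and D\'avila, del Pino and Wei \cite{DDW} construct weak solutions on smooth plane domains whose only singularity is one reverse bubble of degree one. Their energy jumps up by exactly $4\pi$, so they differ from the solution in Theorem \ref{Exist} below.
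\end{rem}
\begin{rem}
If $M$ contains no non-constant harmonic sphere, then (\ref{Jump}) holds for every weak solution in $L^\infty([0,T],H^1)$, so uniqueness in this class is unconditional. For arbitrary $M$, the same is true of the class $C^0([0,T],H^1)$.
\end{rem}
Our second result says that the solution singled out by (\ref{Jump}) always exists.
\begin{thm}\label{Exist}
Let $\Omega$ satisfy (\ref{Domain}) and let $u_0\in H^1(\Omega,M)$. There is a map $u$ on $[0,\infty)\times\Omega$ which satisfies (\ref{Flow}) and (\ref{Jump}) for every $T$. It is smooth on $((0,\infty)\setminus S)\times\Omega$, where $S$ is a set of at most $E(u_0)/\eps^*$ positive times. There are numbers $J_\sigma\ge\eps^*$, $\sigma\in S$, such that for $0\le s<t$,
\begin{equation}\label{Identity}
E(u(s))-E(u(t))=\int_s^t\!\int_\Omega|u_t|^2+\sum_{\sigma\in S\cap(s,t]}J_\sigma.
\end{equation}
\end{thm}
\begin{rem}
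On the unit disk, existence with rough boundary data was obtained in \cite[Proposition 5.1]{W} when $u_0$ has small energy and is continuous on the closed disk.
\end{rem}

\section{Interior gradient estimate for distributional solutions}
This section extends the gradient estimate \cite[Lemma 2.3]{W} to solutions whose time derivative is only a distribution. We first build approximations of $u$ at all dyadic scales, then estimate how far they are from solving the equation, and finally show that their scaled gradients decay.

Mollifying once and projecting is the device of Schoen and Uhlenbeck \cite{ScU}. Proceeding one scale at a time, with square summable losses, is in the spirit of Tao's gauge constructions for wave maps \cite{Ta1,Ta2}. Constants in this section depend only on $M$.

Let $\pi$ be the nearest point projection from a small neighborhood of $M$ onto $M$, extended to a smooth compactly supported map on $\Real^N$. For $p\in M$, $d\pi_p$ is the orthogonal projection onto $T_pM$. The form $A_p$ is the restriction of $d^2\pi_p$ to $T_pM$, and it takes normal values. By \cite[Lemma 2.1]{W}, where the fact is attributed to Colding and Minicozzi, the component of $q-p$ normal to $M$ at $p$ satisfies
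\begin{equation}\label{Normal}
|(q-p)^\perp|\le C|q-p|^2\qquad\text{for }p,q\in M.
\end{equation}

In conformal coordinates the heat operator is $L=\partial_t-b\Delta$, with $\Delta$ the Euclidean Laplacian. We assume that
\begin{equation}\label{Coeff}
b\in C^\infty(\Real^2),\qquad \tfrac12\le b\le2,\qquad|\nabla b|\le1,\qquad|\nabla^2b|\le1.
\end{equation}
For $z=(t,x)$ let $Q_s(z)=(t-s^2,t+s^2)\times B_s(x)$, and let $Q_s=Q_s(0)$. These are the balls of the parabolic distance $|z-z'|_P=\max\{|t-t'|^{1/2},|x-x'|\}$.

\begin{prop}\label{Gradient}
There are $\eps_0,C_1>0$, depending only on $M$, with the following property. Let $u\in C^0((-4,4),L^2(B_2,M))$ satisfy $\norm{\nabla u(t)}_{L^2(B_2)}\le\eps$ for all $t$, where $0<\eps\le\eps_0$. If $Lu=-bA[u]$ in the sense of distributions on $Q_2$, then $u$ is smooth on $Q_{1/32}$ and $|\nabla u|\le C_1\eps$ there.
\end{prop}

Let $u$ be as in the proposition. Fix a radial function $0\le\rho\in C_c^\infty(B_1)$ of integral one, and put
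\[
r_k=2^{-k},\qquad\rho_k=r_k^{-2}\rho(\cdot/r_k),\qquad U_k=B_{2-2r_k}.
\]
All convolutions are in $x$ only. Given $n$, set $v_{n+1}=u$, and let $G_{n+1}=|\nabla u|$, extended by zero outside $B_2$. For $k=n,n-1,\dots,1$ define
\begin{equation}\label{Scheme}
y_k=\rho_k*v_{k+1},\qquad v_k=\pi(y_k)\qquad\text{on }(-4,4)\times U_k,
\end{equation}
and $G_k=\rho_k*G_{k+1}$. At each time let $\theta_k=\max\{1,\sup_{U_k}|d\pi_{y_k}|\}$, where we use the operator norm. The first lemma says that the losses caused by the projections stay bounded as $n\to\infty$.

\begin{lem}\label{Product}
If $\eps_0$ is small, then at each time and for $1\le k\le n$, the point $v_k(x)$ is the nearest point of $M$ to $y_k(x)$, and
\[
\theta_k\cdots\theta_n\le2,\qquad|\nabla v_k|\le\theta_k\cdots\theta_n\,G_k.
\]
\end{lem}
\begin{proof}
The kernel $\rho_k*\dots*\rho_n$ has integral one, is supported in $B_{2r_k}$, and is bounded by $Cr_k^{-2}$. Hence
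\begin{equation}\label{Gk}
\norm{G_k}_{L^2(\Real^2)}\le\eps,\qquad G_k(x)\le Cr_k^{-2}\int_{B_{2r_k}(x)}G_{n+1}\le C\eps r_k^{-1}.
\end{equation}
Let $f(s)$ be the mean over $(0,s)$ of the decreasing rearrangement of $G_{n+1}$. Then $f$ is non-increasing and $\sup G_k\le Cf(r_k^2)$. The one-dimensional Hardy inequality gives
\begin{equation}\label{Square}
\sum_{k=1}^nr_k^2\sup G_k^2\le C\int_0^\infty f^2\,ds\le C\eps^2.
\end{equation}

Next, let $v$ be an $M$-valued map with mean $y$ for a probability measure $\mu$, and let $p\in M$ be a point nearest to $y$. Then $y-p$ is normal at $p$, and $|v-p|\le2|v-y|$. So (\ref{Normal}) implies
\begin{equation}\label{Variance}
\dist(y,M)=\Big|\int(v-p)^\perp d\mu\Big|\le C\int|v-y|^2d\mu.
\end{equation}

We now argue by downward induction, assuming the lemma for all indices in $(k,n]$. By (\ref{Variance}) and Poincar\'e's inequality, $\dist(y_n,M)\le C\eps^2$. For $k\le j<n$, (\ref{Variance}) and $|\nabla v_{j+1}|\le2G_{j+1}$ give $\dist(y_j,M)\le Cr_j^2\sup G_{j+1}^2$. Thus, by (\ref{Square}),
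\[
\sum_{j=k}^n\sup_{U_j}\dist(y_j,M)\le C\eps^2.
\]
In particular, $y_k$ lies in the region where $\pi$ is the nearest point projection. Since $|d\pi_y|\le1+C\dist(y,M)$, we also get $\theta_k\cdots\theta_n\le\exp(C\eps^2)\le2$. The last assertion follows from $|\nabla v_k|\le\theta_k\,\rho_k*|\nabla v_{k+1}|$.
\end{proof}

Next we estimate $Ly_k$ and let $n\to\infty$.
\begin{lem}\label{Limit}
There are Lipschitz maps $y_k$ and $v_k$ on $(-4,4)\times U_k$, for all $k\ge1$, which satisfy (\ref{Scheme}), with $v_k$ the nearest point of $M$ to $y_k$, and
\begin{equation}\label{Approx}
|\nabla v_k|\le2|\nabla y_k|\le C\eps r_k^{-1},\qquad\norm{v_k(t)-u(t)}_{L^2(U_k)}\le C\eps r_k.
\end{equation}
Moreover, for a.e. $(t,x)\in(-4,4)\times U_k$,
\begin{equation}\label{Error}
r_k^2|Ly_k|(t,x)\le C\eps(r_k+m),\qquad\text{where }m=\sup_{j>k}\ \sup_{B_{2r_k}(x)\cap U_j}r_j|\nabla v_j(t,\cdot)|.
\end{equation}
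\end{lem}
\begin{proof}
We first keep $n$ fixed. The equation for $u$ shows that $\partial_ty_n$ is bounded. So for $k\le n$ the maps $y_k$ and $v_k$ are Lipschitz in $(t,x)$ and smooth in $x$, and the chain rule applies to them. Starting from $F_{n+1}=0$ and $H_{n+1}=0$, we define $F_k$ and $H_k$ recursively so that
\begin{equation}\label{Eqv}
Lv_k=-bA[v_k]+F_k+\Div H_k.
\end{equation}
Suppose that (\ref{Eqv}) holds for $k+1$. Since $b\Delta v=\Div(b\nabla v)-\nabla b\cdot\nabla v$, we have
\begin{equation}\label{Eqy}
Ly_k=-\rho_k*(bA[v_{k+1}])+\rho_k*F_{k+1}-c_k+\Div(\rho_k*H_{k+1}+c_k'),
\end{equation}
where
\begin{align*}
c_k(x)&=\int\rho_k(x-x')\,(\nabla b(x')-\nabla b(x))\cdot\nabla v_{k+1}(x')\,dx',\\
c_k'(x)&=\int\rho_k(x-x')\,(b(x')-b(x))\,\nabla v_{k+1}(x')\,dx'.
\end{align*}
Both are bounded by $2r_kG_k$. As $Lv_k=d\pi_{y_k}(Ly_k)-b\,d^2\pi_{y_k}(\nabla y_k,\nabla y_k)$, we obtain (\ref{Eqv}) with
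\begin{align*}
H_k&=d\pi_{y_k}(\rho_k*H_{k+1}+c_k'),\\
F_k&=d\pi_{y_k}(\rho_k*F_{k+1}-c_k)-d^2\pi_{y_k}(\nabla y_k,\rho_k*H_{k+1}+c_k')+Z_k,\\
Z_k&=-d\pi_{y_k}\big(\rho_k*(bA[v_{k+1}])\big)+b\big(A[v_k]-d^2\pi_{y_k}(\nabla y_k,\nabla y_k)\big).
\end{align*}

The main point is that $Z_k$ is cubic. Fix $(t,x)$, and write $v=v_{k+1}$, $d\mu=\rho_k(x-x')dx'$ and $a(x')=|v(x')-y_k(x)|$. Define
\[
\Theta_k(x)=\iint|v(x')-v(x'')|\,|\nabla v(x')|^2\,d\mu(x')\,d\mu(x'').
\]
For each $x'$, both $a(x')$ and $\frac12\int a\,d\mu$ are at most $\int|v(x')-v(x'')|\,d\mu(x'')$. Hence
\[
\int a|\nabla v|^2d\mu+\int a\,d\mu\int|\nabla v|^2d\mu\le3\Theta_k(x).
\]
By Cauchy's inequality, the left side also bounds $\int a|\nabla v|\,d\mu\int|\nabla v|\,d\mu$. Since $d\pi_v(A[v])=0$, the first term of $Z_k$ is at most $C\int a|\nabla v|^2d\mu$. Since $d\pi_v(\nabla v)=\nabla v$, we have at $x$
\[
|\nabla v_k-\nabla y_k|=\Big|\int(d\pi_{y_k(x)}-d\pi_v)(\nabla v)\,d\mu\Big|\le C\int a|\nabla v|\,d\mu.
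\]
Also $|v_k-y_k|\le\int a\,d\mu$ and $|\nabla v_k|+|\nabla y_k|\le3\int|\nabla v|\,d\mu$. These three bounds control the second term of $Z_k$, because $A[v_k]=d^2\pi_{v_k}(\nabla v_k,\nabla v_k)$. Altogether $|Z_k|\le C\Theta_k$.

We now solve the recursions at a fixed time. From $|H_k|\le\theta_k(\rho_k*|H_{k+1}|+2r_kG_k)$ and Lemma \ref{Product} we get $|H_k|\le8r_kG_k$. Consequently
\[
|F_k|\le\theta_k\,\rho_k*|F_{k+1}|+C(r_kG_k+r_kG_k^2+\Theta_k).
\]
Let $k<n$ and $x\in U_k$. For $j>k$ put $B^j=B_{2r_k-2r_j}(x)\subset U_j$. Then $B^{k+1}=B_{r_k}(x)$, and $B^{j+1}$ is the $r_j$-neighborhood of $B^j$. Integrating the inequality for $F_j$ over $B^j$ and iterating, we find by Lemma \ref{Product} and (\ref{Gk}) that
\[
\int_{B_{r_k}(x)}|F_{k+1}|\le C\sum_{j=k+1}^n\int_{B^j}(r_jG_j+r_jG_j^2+\Theta_j)\le C\eps r_k+C\sum_{j=k+1}^n\int_{B^j}\Theta_j.
\]
For $j<n$ let $\ell_j(x)=\sup_{B_{r_j}(x)}|\nabla v_{j+1}|$, so that $\Theta_j\le2r_j\ell_j^3$. For $j=n$ we have
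\[
\delta_n(t):=\int_{U_n}\Theta_n\le\int_{B_2}|\nabla u(x')|^2\int_{B_2}(\rho_n*\rho_n)(x'-x'')\,|u(x')-u(x'')|\,dx''dx'.
\]
Thus $\delta_n\le C\eps^2$, and $\delta_n(t)\to0$ for each $t$, by Lebesgue's differentiation theorem and dominated convergence. The last two terms of (\ref{Eqy}) are at most $C\sup G_{k+1}\le C\eps r_k^{-1}$, as one sees by differentiating the kernels. Therefore
\begin{equation}\label{ErrorN}
r_k^2|Ly_k|(t,x)\le C\Big(r_k^2\ell_k(x)^2+\eps r_k+\sum_{k<j<n}\int_{B^j}r_j\ell_j^3+\delta_n(t)\Big).
\end{equation}

We sum the series by Hedberg's argument \cite{Hed}. Let $g$ be the Hardy--Littlewood maximal function of $|\nabla u(t)|1_{B_2}$. Then $\int g^2\le C\eps^2$, and $\ell_j\le C\min\{\eps/r_j,g\}$ by (\ref{Gk}). For any $\kappa\ge0$, splitting the sum at $r_j=\kappa/g$ gives
\begin{equation}\label{Hedberg}
\sum_jr_j\min\{\kappa/r_j,g\}^3\le C\kappa g^2.
\end{equation}
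Taking $\kappa=\eps$, we see that $Ly_k$ is bounded independently of $n$. So are all spatial derivatives of $y_k$, and hence so is $\partial_ty_k$. Along a diagonal subsequence $n\to\infty$, every $y_k$ and $v_k$ converges uniformly. By (\ref{Scheme}), their spatial derivatives do too. We keep the same names for the limits.

The first part of (\ref{Approx}) follows from Lemma \ref{Product} and (\ref{Gk}). The second follows by summing, before the limit is taken, the bounds
\[
\norm{v_j-v_{j+1}}_{L^2(U_j)}\le2\norm{\rho_j*v_{j+1}-v_{j+1}}_{L^2(U_j)}\le4\eps r_j.
\]
In (\ref{ErrorN}), $Ly_k$ converges weakly-$*$ in $L^\infty$. The right side converges boundedly and pointwise, by (\ref{Hedberg}) and dominated convergence. So the limits satisfy (\ref{ErrorN}) a.e., with the sum taken over all $j>k$ and without $\delta_n$. Finally, $r_k\ell_k(x)\le2m\le C\eps$, and $r_j\ell_j\le2m$ on $B^j$. Using (\ref{Hedberg}) with $\kappa=m$ gives (\ref{Error}).
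\end{proof}

\begin{proof}[Proof of Proposition \ref{Gradient}]
Take the maps of Lemma \ref{Limit}. For $k\ge4$ define
\[
m_k=\sup_{j\ge k}\ \sup_{Q_{1+10r_k}}r_j|\nabla v_j|\le C\eps.
\]
Let $l\ge k$. Note that $|y_l-y_{l+1}|\le|y_l-v_{l+1}|+|y_{l+1}-v_{l+2}|$, since $v_{l+1}$ is the nearest point of $M$ to $y_{l+1}$. So (\ref{Scheme}) and (\ref{Error}) give, on $Q_{1+8r_k}$,
\begin{equation}\label{Scale}
r_l|\nabla y_l|+r_l^2|\nabla^2y_l|+|y_l-y_{l+1}|\le Cm_k,\qquad r_l^2|Ly_l|\le C\eps(m_k+r_k).
\end{equation}
In particular $r_l^2|\partial_ty_l|\le C(m_k+\eps r_k)$ there. Comparing $y_j$ with $y_i$, we get
\begin{equation}\label{Osc}
\osc_{Q_{r_i}(z)}y_j\le C(j-i+1)m_k+C\eps r_k\qquad\text{for }j\ge i\ge k,\ z\in Q_{1+5r_k}.
\end{equation}
The interior $L^p$ estimates for $L$ with $p>4$ (see \cite[Chapter IV]{LSU}) imply
\[
|\nabla y_j(z)|\le Cr_i^{-1}\osc_{Q_{r_i}(z)}y_j+Cr_i\norm{Ly_j}_{L^\infty(Q_{r_i}(z))}.
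\]
Let $q\ge1$ be an integer, and apply this with $j\ge k+q$, $i=j-q$ and $z\in Q_{1+10r_{k+q}}$. By (\ref{Approx}), (\ref{Scale}) and (\ref{Osc}),
\[
m_{k+q}\le C(q2^{-q}+2^q\eps)\,m_k+C2^q\eps r_k.
\]
Choose $q$, and then $\eps_0$, so that the coefficient of $m_k$ is at most $\frac12 2^{-3q/4}$. Iteration gives $m_k\le C\eps r_k^{3/4}$. By (\ref{Scale}) and (\ref{Approx}), it follows that $|y_k-u|\le C\eps r_k^{3/4}$ on $Q_1$. Then (\ref{Osc}) with $i=j=k$ yields
\[
\osc_{Q_s(z)}u\le C\eps s^{3/4}\qquad\text{for }z\in Q_{1/2},\ s\le1/16.
\]

The rest is standard. Test $b^{-1}u_t-\Delta u=-A[u]$ with $\eta^2(u-u(z))$, where $\eta$ is a cut-off function for $Q_{s/2}(z)$ in $Q_s(z)$. This is justified by mollifying in time, as in Lemma \ref{Chain}. Since the oscillation of $u$ is small, the non-linear term can be absorbed, and
\[
\int_{Q_{s/2}(z)}|\nabla u|^2\le Cs^{-2}\int_{Q_s(z)}|u-u(z)|^2\le C\eps^2s^{7/2}.
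\]
Now let $\eta$ be a cut-off function for $Q_{1/32}$ in $Q_{1/16}$, and put $f=L(\eta(u-u(0,0)))$. Then $|f|\le C(\eps+\eps^{-1}|\nabla u|^2)$, so $\int_{Q_s(z)}|f|\le C\eps s^{7/2}$ for $z\in Q_{1/16}$ and $s\le1/8$. The spatial gradient of the fundamental solution of $L$ is bounded by $C|z-z'|_P^{-3}$ at these distances \cite[Chapter IV]{LSU}. By Duhamel's formula, for a.e. $z\in Q_{1/32}$,
\[
|\nabla u(z)|\le C\int|z-z'|_P^{-3}|f(z')|\,dz'\le C\eps\sum_{k\ge3}r_k^{1/2}\le C_1\eps.
\]
Thus $Lu$ is bounded on $Q_{1/32}$, and the $L^p$ and Schauder estimates show that $u$ is smooth there.
\end{proof}

\section{Hardy's inequality and flows without concentration}
Here we prove uniqueness and the energy identity on time intervals where the energy does not concentrate. From now on, constants may also depend on $\Omega$.

For $x\in\Sigma$ choose a conformal chart $\psi_x$, defined on a disk of fixed size, with $\psi_x(0)=x$. We may arrange that the metric in this chart is $b_x^{-1}|dy|^2$, where $b_x(0)=1$ and $b_x$ is bounded in $C^2$ uniformly in $x$. Fix $R_0<\min\{1,d_0/4\}$ so small that, for $s\le4R_0$, we have $D_{s/2}(x)\subset\psi_x(B_s)\subset D_{2s}(x)$ and $b_x(s\,\cdot)|_{B_2}$ extends to a function satisfying (\ref{Coeff}). Let $d(x)=\dist(x,\Sigma\setminus\Omega)$, with $d=\infty$ if $\Omega=\Sigma$.

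Condition (\ref{Domain}) enters only through the next lemma.
\begin{lem}\label{Hardy}
The set $B_{R_0}\cap\psi_x^{-1}(\Omega)$ contains the inside of each Jordan curve that it contains. Moreover, for $h\in H^1_0(\Omega)$,
\begin{equation}\label{HardyEqn}
\int_\Omega\frac{|h|^2}{d^2}\le C\big(\norm{\nabla h}^2+\norm{h}^2\big).
\end{equation}
\end{lem}
\begin{proof}
A component of $\Sigma\setminus\Omega$ that meets the image of the inside of such a curve is contained in that image. Its diameter is then less than $d_0$, contrary to (\ref{Domain}). Hence each component $V$ of $B_{R_0}\cap\psi_x^{-1}(\Omega)$ is simply connected. Ancona's inequality \cite{An} for simply connected plane domains states that $\int_V|h|^2\dist(\cdot,\partial V)^{-2}\le16\int_V|\nabla h|^2$ for $h\in C_c^\infty(V)$. Since $\dist(\cdot,\partial V)\le2\,d\circ\psi_x$ on $V$, a finite partition of unity on $\Sigma$ gives (\ref{HardyEqn}) for $h\in C_c^\infty(\Omega)$. The general case follows by density.
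\end{proof}

Let $\eps_1\in(0,\eps_0]$ be a constant to be fixed in Lemma \ref{Form}. For $0<R\le R_0$, we call a map $w$ \emph{$R$-diffuse} if $w\in X$ and
\[
\int_{D_R(x)\cap\Omega}|\nabla w|^2\le\eps_1^2\qquad\text{for all }x\in\Sigma.
\]
A weak solution is \emph{diffuse} on an interval if, for one $R$, all its time slices in that interval are $R$-diffuse. Its energy is then bounded there. If $w_k\to z\in X$ in $L^2$ and $\limsup E(w_k)\le E(z)$, then $w_k\to z$ in $H^1$. Hence for each $z\in X$ there are $R,\delta>0$ such that
\begin{equation}\label{Near}
\norm{w-z}\le\delta\ \text{ and }\ E(w)\le E(z)+\delta\quad\Longrightarrow\quad w\text{ is $R$-diffuse}.
\end{equation}

For $w\in X$ and $\zeta\in H^1_0\cap L^\infty(\Omega,\Real^N)$, write
\[
\tau(w)=\Delta w-A[w],\qquad\cB(w,\zeta)=\int_\Omega\la\nabla w,\nabla\zeta\ra+\la A[w],\zeta\ra.
\]
If the distribution $\tau(w)$ lies in $L^2$, then $\cB(w,\zeta)=-\int_\Omega\la\tau(w),\zeta\ra$. By (\ref{Normal}), there is $C_0=C_0(M)$ such that
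\begin{equation}\label{Quad}
|\la A[w],w-z\ra|\le C_0|\nabla w|^2|w-z|^2\qquad\text{for }w,z\in X.
\end{equation}
Suppose that $w\in X$ and $\lam\ge0$ satisfy
\begin{equation}\label{FormEqn}
C_0\int_\Omega|\nabla w|^2|h|^2\le\frac14\norm{\nabla h}^2+\lam\norm{h}^2\qquad\text{for all }h\in H^1_0(\Omega,\Real^N).
\end{equation}
Since $\int\la\nabla w,\nabla(w-z)\ra=E(w)-E(z)+\frac12\norm{\nabla(w-z)}^2$, we then have
\begin{equation}\label{Convex}
\cB(w,w-z)\ge E(w)-E(z)+\frac14\norm{\nabla(w-z)}^2-\lam\norm{w-z}^2\qquad\text{for all }z\in X.
\end{equation}
For harmonic maps of small energy, this passage from (\ref{FormEqn}) to convexity is due to Colding and Minicozzi \cite{CM}. We need (\ref{FormEqn}) in two situations. The first is treated as in \cite{W}.

\begin{lem}\label{Form}
There are $\eps_1\in(0,\eps_0]$ and $C_2>0$, depending only on $M$ and $\Omega$, for which the following hold.

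(a) Let $u$ be a weak solution with $u(t)$ $R$-diffuse for all $t\in[t_1,t_2]$. Then $u$ is smooth on $(t_1,t_2)\times\Omega$, and for $t_1<t<t_2$ the map $u(t)$ satisfies (\ref{FormEqn}) with
\[
\lam=\lam(t)=\tfrac18\big((t-t_1)^{-1}+(t_2-t)^{-1}+R^{-2}\big).
\]

(b) If $w$ is $R$-diffuse and $\tau(w)\in L^2(\Omega)$, then $w$ satisfies (\ref{FormEqn}) with
\[
\lam=C_2\big(R^{-2}+\norm{\tau(w)}^2\big).
\]
\end{lem}
\begin{proof}
(a) Given $(t,x)$, let $s=\frac14\min\{\sqrt{t-t_1},\sqrt{t_2-t},R,d(x)\}$. Proposition \ref{Gradient} applies to $u(t+s^2\,\cdot,\psi_x(s\,\cdot))$. It gives smoothness, and
\[
|\nabla u|^2(t,x)\le16C_1^2\eps_1^2\big((t-t_1)^{-1}+(t_2-t)^{-1}+R^{-2}+d(x)^{-2}\big).
\]
For small $\eps_1$, the claim follows from (\ref{HardyEqn}).

(b) We use the following estimate. If $w\in H^1(B_1,M)$ has sufficiently small energy, depending on $M$, and $\tau(w)\in L^2(B_1)$, then
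\begin{equation}\label{Elliptic}
\norm{\nabla w}_{W^{1,4/3}(B_{1/2})}\le C\big(\norm{\nabla w}_{L^2(B_1)}+\norm{\tau(w)}_{L^2(B_1)}\big).
\end{equation}
This is \cite[Theorem 1.1]{ST} with $p=4/3$, applied to $w$ minus its mean, with the equation written in Rivi\`ere's antisymmetric form \cite{Ri}. We take $\eps_1$ small enough for (\ref{Elliptic}) to apply whenever $\norm{\nabla w}_{L^2(B_1)}\le\eps_1$.

Let $s(x)=\frac1{10}\min\{R,d(x),\eps_1/\norm{\tau(w)}\}$, and consider a disk $D=D_s(x)$ with $x\in\Omega$ and $s=s(x)$. We rescale (\ref{Elliptic}) and use the embeddings of $W^{1,4/3}$ and $H^1$ in $L^4$. This gives
\[
\norm{\nabla w}_{L^4(D)}^2\le C\eps_1^2s^{-1},\qquad\norm{h}_{L^4(D)}^2\le Cs\int_D\big(|\nabla h|^2+s^{-2}|h|^2\big).
\]
By Besicovitch's theorem, $\Omega$ is covered by countably many such disks with bounded overlap. On each of them the function $s$ is comparable to the radius, because it is $\frac1{10}$-Lipschitz. H\"older's inequality and summation give
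\[
\int_\Omega|\nabla w|^2|h|^2\le C\eps_1^2\int_\Omega\big(|\nabla h|^2+(d^{-2}+R^{-2})|h|^2\big)+C\norm{\tau(w)}^2\norm{h}^2.
\]
We conclude by (\ref{HardyEqn}), after decreasing $\eps_1$ once more.
\end{proof}

Let $u,v$ be weak solutions with data $u_0$, and let $z\in X$. By Lemma \ref{Chain}, $\norm{u-z}^2$ and $\norm{u-v}^2$ are absolutely continuous in time, with
\begin{equation}\label{Deriv}
\begin{split}
\frac12\frac d{dt}\norm{u-z}^2&=-\cB(u,u-z),\\
\frac12\frac d{dt}\norm{u-v}^2&=-\cB(u,u-v)-\cB(v,v-u).
\end{split}
\end{equation}
As $M$ is compact, the right sides are bounded in terms of the energies of the maps involved. The next proof is Wang's argument with the weight $t^{-1/2}$, in the form given in \cite{HW}.

\begin{lem}\label{Local}
If the weak solutions $u$ and $v$ are diffuse on $[t_1,t_2]$ and $u(t_1)=v(t_1)$, then $u=v$ on $[t_1,t_2]$.
\end{lem}
\begin{proof}
Let $\phi=\norm{u-v}^2$. By (\ref{Deriv}), $\phi(t)\le C(t-t_1)$. By (\ref{Deriv}), (\ref{Convex}) and Lemma \ref{Form}(a), $\phi'\le4\lam\phi$. For each $t_3\in(t_1,t_2)$ there is a constant $\Lambda$ with $4\lam(t)\le\frac12(t-t_1)^{-1}+\Lambda$ on $(t_1,t_3]$. So $(t-t_1)^{-1/2}\exp(-\Lambda t)\phi(t)$ is non-increasing there. It tends to zero as $t\downarrow t_1$, and hence $\phi=0$.
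\end{proof}

From now on we write $e(t)=E(u(t))$. We shall use the following observation twice. Suppose that $u_t\in L^2(I\times\Omega)$ for an open interval $I$, and let $s\in\bar I$. Then there are times $s_k\in I\setminus\{s\}$ tending to $s$ such that
\begin{equation}\label{Good}
|s_k-s|\,\norm{u_t(s_k)}^2\to0,\qquad|s_k-s|^{-1}\norm{u(s_k)-u(s)}^2\to0.
\end{equation}
The first limit can be arranged because $|t-s|^{-1}$ is not integrable. The second follows from H\"older's inequality.

\begin{lem}\label{Energy}
If a weak solution $u$ is diffuse on $[t_1,t_2]$, then $u_t\in L^2((t_1,t_2)\times\Omega)$, and
\[
e(s)-e(t)=\int_s^t\norm{u_t}^2\qquad\text{for all }t_1\le s\le t\le t_2.
\]
\end{lem}
\begin{proof}
By (\ref{Deriv}) with $z=u(s)$, we have $\norm{u(s+h)-u(s)}^2\le Ch$. Fix $[\alpha,\beta]\subset(t_1,t_2)$. For $s\in[\alpha,\beta]$ and small $h>0$, this bound, together with (\ref{Deriv}), (\ref{Convex}) and Lemma \ref{Form}(a), gives
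\[
\frac12\norm{u(s+h)-u(s)}^2\le\int_0^h\big(e(s)-e(s+\sigma)\big)\,d\sigma+Ch^2,
\]
with $C$ independent of $s$ and $h$. Now $\int_\alpha^\beta(e(s)-e(s+\sigma))\,ds\le\sigma\sup_{[t_1,t_2]}e$. Hence $\int_\alpha^\beta\norm{u(s+h)-u(s)}^2ds\le Ch^2$, and so $u_t\in L^2((\alpha,\beta)\times\Omega)$.

At each $t\in(t_1,t_2)$ with $\norm{u_t(t)}<\infty$ we have $\tau(u(t))=u_t(t)\in L^2$. For such $t$ and all $s\in[t_1,t_2]$, (\ref{Convex}) gives
\begin{equation}\label{Subdiff}
e(s)\ge e(t)-\int_\Omega\la u_t(t),u(s)-u(t)\ra-\lam(t)\norm{u(s)-u(t)}^2.
\end{equation}
Take $s=t\pm h$, divide by $h$ and let $h\downarrow0$. The two signs together show that $e'=-\norm{u_t}^2$ in the sense of distributions on $(t_1,t_2)$. Since $e$ is bounded, $u_t\in L^2((t_1,t_2)\times\Omega)$. Moreover, $e$ agrees a.e. with a continuous function $\tilde e$ on $[t_1,t_2]$ that satisfies the asserted identity.

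Lower semicontinuity gives $e\le\tilde e$ everywhere. Given $s\in[t_1,t_2]$, put $t=s_k$ from (\ref{Good}) into (\ref{Subdiff}). As $\lam(s_k)\le C|s_k-s|^{-1}$, the limit is $e(s)\ge\tilde e(s)$.
\end{proof}

\section{Proof of Theorem \ref{Unique}}
That a jump of the energy produces a harmonic sphere was shown by Struwe \cite{St} forward in time, and the backward version is the basis of Rupflin's argument \cite{Ru}. On a rough domain the blow-up limit could instead live on a proper subset of the plane. Lemma \ref{Hardy} lets us exclude this by Lemaire's theorem.

\begin{lem}\label{Gap}
Let $w_k,w\in X$ with $\tau(w_k)\in L^2(\Omega)$. Suppose that
\[
\norm{w_k-w}\to0,\qquad\norm{\tau(w_k)}\norm{w_k-w}\to0,\qquad E(w_k)\to E_\infty<\infty.
\]
Then $E_\infty=E(w)$ or $E_\infty\ge E(w)+\eps^*$.
\end{lem}
\begin{proof}
By lower semicontinuity we may assume that $E_\infty>E(w)$. Put $\tau_k=\tau(w_k)$ and $h_k=w_k-w$, and extend $h_k$ by zero. Then $h_k$ is uniformly bounded and tends to zero weakly in $H^1(\Sigma)$, so
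\begin{equation}\label{Defect}
\tfrac12\norm{\nabla h_k}^2\to E_\infty-E(w).
\end{equation}
Let $R_k$ be the largest $R\le R_0$ for which $w_k$ is $R$-diffuse. By (\ref{Convex}) and Lemma \ref{Form}(b),
\[
E(w_k)-E(w)\le\norm{\tau_k}\norm{h_k}+C_2\big(R_k^{-2}+\norm{\tau_k}^2\big)\norm{h_k}^2.
\]
Hence $R_k\le C\norm{h_k}$ for large $k$. It follows that $R_k\to0$ and $R_k\norm{\tau_k}\to0$. By the maximality of $R_k$, there are points $x_k\in\Sigma$ with
\begin{equation}\label{Conc}
\int_{D_{R_k}(x_k)\cap\Omega}|\nabla w_k|^2=\eps_1^2.
\end{equation}

First, we claim that
\begin{equation}\label{Nonzero}
\liminf_{k\to\infty}R_k^{-2}\int_{D_{2R_k}(x_k)}|h_k|^2>0.
\end{equation}
If not, pass to a subsequence along which this quantity tends to zero. Let $\eta=\eta_k$ be a cut-off function for $D_{R_k}(x_k)$ in $D_{2R_k}(x_k)$, with $|\nabla\eta|\le2/R_k$. Then $\norm{h_k\nabla\eta}\to0$ and $\norm{\eta\nabla w}\to0$. So $\norm{\nabla(\eta h_k)}^2$ and $\int\la\nabla w_k,\nabla(\eta^2h_k)\ra$ both equal $\norm{\eta\nabla w_k}^2+o(1)$. Using (\ref{Quad}), and (\ref{FormEqn}) with $h=\eta h_k$ and $\lam\le CR_k^{-2}$, we obtain
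\[
\cB(w_k,\eta^2h_k)\ge\tfrac34\norm{\eta\nabla w_k}^2-o(1)\ge\tfrac34\eps_1^2-o(1).
\]
But $|\cB(w_k,\eta^2h_k)|\le CR_k\norm{\tau_k}\to0$. This proves (\ref{Nonzero}).

Next we blow up. Let $\varphi_k(y)=\psi_{x_k}(R_ky)$. Along a subsequence, $h_k\circ\varphi_k$ converges weakly in $H^1_{loc}(\Real^2)$ and strongly in $L^2_{loc}(\Real^2)$ to a bounded map $h$. By (\ref{Nonzero}) and (\ref{Defect}),
\begin{equation}\label{Bubble}
h\not\equiv0,\qquad\frac12\int_{\Real^2}|\nabla h|^2\le E_\infty-E(w).
\end{equation}
We may also assume that the sets $\varphi_k^{-1}(\Sigma\setminus\Omega)$ converge in the sense of Kuratowski to a closed set $K\subset\Real^2$, possibly empty. Then $R_k^{-1}d\circ\varphi_k\to\dist(\cdot,K)$. By (\ref{HardyEqn}), $\int_\Sigma|h_k|^2(d+\sigma R_k)^{-2}\le C$ for every $\sigma>0$. Letting $k\to\infty$ and then $\sigma\to0$, we find that
\begin{equation}\label{Trace}
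h=0\ \text{ a.e. on }K,\qquad\int_{\Real^2\setminus K}\frac{|h|^2}{\dist(\cdot,K)^2}<\infty.
\end{equation}

So there is a component $V$ of $\Real^2\setminus K$ on which $h\not\equiv0$. A Jordan curve in $V$ lies in $\varphi_k^{-1}(\Omega)$ for large $k$. By Lemma \ref{Hardy} so does its inside, which therefore misses $K$. Thus $V$ is simply connected.

The energy of $w\circ\varphi_k$ tends to zero on compact subsets of $V$, so a subsequence converges there to a constant $p$. Since $w_k$ is $R_k$-diffuse and $R_k\norm{\tau_k}\to0$, (\ref{Elliptic}) bounds $w_k\circ\varphi_k$ in $W^{2,4/3}_{loc}(V)$. Hence $w_k\circ\varphi_k$ converges strongly in $H^1_{loc}(V)$ to $\omega=p+h$. This is a weakly harmonic map from $V$ to $M$ of finite energy, and it is smooth by H\'elein's theorem \cite{He}.

Suppose that $K\ne\emptyset$, and let $\Phi:B_1\to V$ be a Riemann map. The Schwarz lemma gives $\dist(\Phi(y),K)\le(1-|y|^2)|\Phi'(y)|$. So (\ref{Trace}) implies
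\[
\int_{B_1}|h\circ\Phi|^2(1-|y|^2)^{-2}\,dy<\infty,
\]
and the $H^1$ map $h\circ\Phi$ has zero trace. Thus $\omega\circ\Phi\in H^1(B_1,M)$ is harmonic with constant boundary value. Such a map is smooth up to the boundary \cite{Q}, and hence constant by Lemaire's theorem \cite{Le}. Then $h=0$ on $V$, a contradiction.

Therefore $K=\emptyset$ and $V=\Real^2$. By (\ref{Conc}) and the strong convergence, $\omega$ is not constant. By the removable singularity theorem \cite{SaU}, it extends to a harmonic map from $S^2$. So $\frac12\int|\nabla h|^2\ge\eps^*$, and (\ref{Bubble}) finishes the proof.
\end{proof}

Now let $u$ be a weak solution satisfying (\ref{Jump}). The left side of (\ref{Jump}) is then finite, so $e(t)<\infty$ for all $t\in[0,T)$ by lower semicontinuity. Let $S$ be the set of $t\in(0,T)$ that have no neighborhood on which $u$ is diffuse. This set is closed in $(0,T)$. By (\ref{Near}), for $t\in[0,T)$,
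\begin{equation}\label{OneSide}
\limsup_{s\downarrow t}e(s)\le e(t)\quad\Longrightarrow\quad u\text{ is diffuse on some }[t,t+\delta],
\end{equation}
and the corresponding statement holds to the left of $t\in(0,T)$. We first treat intervals in which $S$ is discrete.

\begin{lem}\label{Discrete}
Let $0\le t_1<t_2\le T$, and suppose that $S$ has no accumulation point in $(t_1,t_2)$. Then $S\cap(t_1,t_2)$ is finite, and (\ref{Identity}) holds for $t_1\le s<t<t_2$ with $J_\sigma=e(\sigma-)-e(\sigma)\ge\eps^*$. In particular, $e$ is non-increasing on $[t_1,t_2)$.
\end{lem}
\begin{proof}
Let $(\alpha,\beta)$ be a component of $(t_1,t_2)\setminus S$. Lemma \ref{Energy} applies to its compact subintervals, so $e$ is non-increasing on $(\alpha,\beta)$. By (\ref{Jump}), $e(\alpha+)<e(\alpha)+\eps^*$. In particular $e(\alpha+)$ is finite, so $u_t\in L^2((\alpha,\beta)\times\Omega)$ and $e(\beta)\le e(\beta-)<\infty$. Apply Lemma \ref{Gap} to $w=u(s)$ and $w_k=u(s_k)$, where $s\in\{\alpha,\beta\}$ and $s_k$ is as in (\ref{Good}). We obtain
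\[
e(\alpha+)=e(\alpha),\qquad\text{and either }\ e(\beta-)=e(\beta)\ \text{ or }\ e(\beta-)\ge e(\beta)+\eps^*.
\]
Each $\sigma\in S\cap(t_1,t_2)$ separates two such components. By (\ref{OneSide}) and its left-hand version, $e$ is not continuous at $\sigma$. Hence $J_\sigma\ge\eps^*$, and (\ref{Identity}) holds for $t_1<s<t<t_2$.

Thus $e$ is non-increasing on $(t_1,t_2)$, and $e(t_1+)<\infty$ by (\ref{Jump}). So there are at most $e(t_1+)/\eps^*$ points in $S\cap(t_1,t_2)$. Then $t_1$ is the left end of a component, so $e(t_1+)=e(t_1)$ and (\ref{Identity}) extends to $s=t_1$.
\end{proof}

The following lemma takes the place of a bound on the variation of the energy.
\begin{lem}\label{Baire}
The set $S$ has no accumulation point in $(0,T)$.
\end{lem}
\begin{proof}
Suppose that the set $S'$ of such accumulation points is not empty. It is closed in $(0,T)$, hence a Baire space. The function $e|_{S'}$ is finite and lower semicontinuous, so it has a point of continuity $t_0\in S'$. Let $\alpha(s)=\max(S'\cap(0,s])$ whenever this set is not empty. Lemma \ref{Discrete}, applied to the components of $(0,T)\setminus S'$, gives
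\[
e(s)\le e(\alpha(s)).
\]
As $s\downarrow t_0$ we have $\alpha(s)\to t_0$, and so $\limsup_{s\downarrow t_0}e(s)\le e(t_0)$. By (\ref{OneSide}), $S$ does not accumulate at $t_0$ from the right.

If $S'$ accumulated at $t_0$ from the left, then $\alpha(s)\to t_0$ as $s\uparrow t_0$. The same argument would make $u$ diffuse on some $[t_0-\delta,t_0]$, which is impossible since $S'\subset S$. So $t_0$ is the right end of a component of $(0,T)\setminus S'$. By Lemma \ref{Discrete}, that component contains only finitely many points of $S$. Hence $S$ does not accumulate at $t_0$ from the left either, contradicting $t_0\in S'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Unique}]
Let $u$ and $v$ be weak solutions with data $u_0$, both satisfying (\ref{Jump}). By Lemmas \ref{Baire} and \ref{Discrete}, their energies are non-increasing on $[0,T)$. By continuity in $L^2$, there is a largest $t_1\in[0,T]$ with $u=v$ on $[0,t_1]$. If $t_1<T$, then (\ref{OneSide}) shows that both solutions are diffuse on some $[t_1,t_1+\delta]$. By Lemma \ref{Local} they agree there, a contradiction. Hence $t_1=T$.
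\end{proof}

\section{Proof of Theorem \ref{Exist}}
We use the implicit time discretization, which was applied to the harmonic map heat flow in \cite{BCGS}. It needs no approximation of the data or of the domain. Its convergence comes from (\ref{Convex}) and Lemma \ref{Form}(b). Together these form a weak convexity condition of the kind studied by Degiovanni, Marino and Tosques \cite{DMT}.

\begin{lem}\label{Short}
For each $u_0\in H^1(\Omega,M)$ there are $T>0$ and a weak solution of (\ref{Flow}) which is diffuse on $[0,T]$.
\end{lem}
\begin{proof}
Fix $h>0$ and put $w_0=u_0$. For $j\ge1$ let $w_j$ minimize $E(w)+\frac1{2h}\norm{w-w_{j-1}}^2$ over $X$. Minimizers exist because $H^1_0(\Omega)$ embeds compactly in $L^2(\Omega)$. Comparison with $w_{j-1}$, and the variations $\pi(w_j+s\zeta)$ with $\zeta\in C_c^\infty(\Omega,\Real^N)$, give
\[
E(w_j)+\frac1{2h}\norm{w_j-w_{j-1}}^2\le E(w_{j-1}),\qquad\tau(w_j)=d\pi_{w_j}\Big(\frac{w_j-w_{j-1}}h\Big).
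\]
Let $u^h(t)=w_j$ for $(j-1)h<t\le jh$, and let $\hat u^h$ be the piecewise linear path with $\hat u^h(jh)=w_j$. Then $\tau(u^h)=d\pi_{u^h}(\hat u^h_t)$, and
\begin{gather*}
E(u^h(t))\le E(u_0),\qquad\int_0^\infty\norm{\tau(u^h)}^2dt\le\int_0^\infty\norm{\hat u^h_t}^2dt\le2E(u_0),\\
\norm{u^h(t)-\hat u^h(t)}^2\le2hE(u_0),\qquad\norm{u^h(t)-u_0}^2\le2(t+h)E(u_0).
\end{gather*}
By (\ref{Near}), there are $R,T>0$ such that $u^h(t)$ is $R$-diffuse whenever $t,h\le T$.

By the Arzel\`a--Ascoli theorem, along a sequence $h\to0$ the paths $u^h$ and $\hat u^h$ converge in $L^2(\Omega)$, uniformly on $[0,T]$, to a path $u$ with $u(0)=u_0$. Also $\hat u^h_t\to u_t$ weakly in $L^2((0,T)\times\Omega)$. Each $u(t)$ is the weak $H^1$ limit of $u^h(t)$, so it is $R$-diffuse. By (\ref{Convex}) and Lemma \ref{Form}(b), at each time in $(0,T]$,
\begin{multline*}
E(u^h)-E(u)+\frac14\norm{\nabla(u^h-u)}^2\\
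\le\norm{\tau(u^h)}\norm{u^h-u}+C_2\big(R^{-2}+\norm{\tau(u^h)}^2\big)\norm{u^h-u}^2.
\end{multline*}
The integral of the right side over $[0,T]$ tends to zero, and $\liminf\int_0^T(E(u^h)-E(u))\,dt\ge0$ by Fatou's lemma. Hence $\nabla u^h\to\nabla u$ in $L^2((0,T)\times\Omega)$, and so $A[u^h]\to A[u]$ in $L^1$. In the limit, $\Delta u-A[u]=d\pi_u(u_t)$. The right side equals $u_t$, because $u\in H^1((0,T)\times\Omega,M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Exist}]
Let $T^*$ be the supremum of those $T$ for which (\ref{Flow}) has a weak solution with non-increasing energy on $[0,T]$. By Lemmas \ref{Short} and \ref{Energy}, $T^*>0$. These solutions satisfy (\ref{Jump}), so by Theorem \ref{Unique} they are restrictions of one map $u$ on $[0,T^*)$. By Lemmas \ref{Baire} and \ref{Discrete}, $u$ satisfies (\ref{Identity}) for $0\le s<t<T^*$.

Suppose that $T^*<\infty$. Since $u_t\in L^2((0,T^*)\times\Omega)$, the slices $u(t)$ converge in $L^2$ as $t\uparrow T^*$. The limit lies in $X$ and has energy at most $e(T^*-)$. Starting from it, Lemmas \ref{Short} and \ref{Energy} continue $u$ beyond $T^*$ with non-increasing energy. The continued map is a weak solution, because it is continuous in $L^2$ at $T^*$. This contradicts the definition of $T^*$, so $T^*=\infty$.

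The bound on the number of points of $S$ follows from (\ref{Identity}), and smoothness away from $S$ follows from Lemma \ref{Form}(a).
\end{proof}

\appendix
\section{}
We record two standard facts about equations with integrable right side.
\begin{lem}\label{Chain}
If $u\in L^2([0,T],H^1(\Omega,M))$ satisfies the first line of (\ref{Flow}), then $u$ has a representative in $C^0([0,T],L^2(\Omega))$. If $u,v$ are weak solutions with data $u_0$ and $z\in X$, then $\norm{u-z}^2$ and $\norm{u-v}^2$ are absolutely continuous on $[0,T]$ and satisfy (\ref{Deriv}).
\end{lem}
\begin{proof}
For $\eta\in C_c^\infty(\Omega)$, the map $\eta u$ is bounded and $(\partial_t-\Delta)(\eta u)$ is integrable on $(0,T)\times\Sigma$. So $\eta u$ has a representative that is weakly-$*$ continuous from $[0,T]$ to $L^\infty(\Sigma)$. This representative is given by Duhamel's formula, and hence is continuous into $L^1(\Sigma)$. Since $u$ is bounded and $\Omega$ has finite area, the first claim follows by letting $\eta$ increase to $1$.

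Let $w$ be $u-z$ or $u-v$. Then $w$ is bounded, $w\in L^2([0,T],H^1_0)$, and $w_t=\Div F+f$ with $F\in L^2$ and $f\in L^1$. Let a superscript $\sigma$ denote mollification in time. At each time, $w^\sigma$ lies in $H^1_0\cap L^\infty$. It is therefore the limit, in $H^1$ and a.e., of a uniformly bounded sequence in $C_c^\infty(\Omega)$, and may be used to test $w^\sigma_t=\Div F^\sigma+f^\sigma$. For $0<s<t<T$ and small $\sigma$, this gives
\[
\frac12\norm{w^\sigma(t)}^2-\frac12\norm{w^\sigma(s)}^2=\int_s^t\!\int_\Omega\la f^\sigma,w^\sigma\ra-\la F^\sigma,\nabla w^\sigma\ra.
\]
As $\sigma\to0$, we have $f^\sigma\to f$ in $L^1$, $F^\sigma\to F$ and $\nabla w^\sigma\to\nabla w$ in $L^2$, and $w^\sigma\to w$ boundedly in measure. So the identity holds for $w$. By continuity it extends to $s=0$ and $t=T$.
\end{proof}

\end{document}
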